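\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\F{{\bf F}}
\newcommand\Z{{\bf Z}}
\newcommand\bits{\{0,1\}}
\newcommand\bal{{\rm BAL}}
\newcommand\lead{{\rm lead}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\prf{\noindent{\bf Proof:} }
\newcommand\qed{\begin{flushright}{\bf q.e.d.}\end{flushright}}

\begin{document}

\title{A reduction of majority to the simulation of\\
constant depth quantum circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the majority function, by $AC^0$ circuits of quasi-polynomial
size, to a search problem solved by constant depth quantum circuits with
bounded fan-in gates, without advice or interaction. This one problem is
thus hard for $AC^0[p]$ for all primes $p$, and it is hard for $ACC^0$
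unless $TC^0$ has quasi-polynomial size $ACC^0$ circuits. By a separate
argument we show that the 2D hidden linear function problem requires
$AC^0[2]$ circuits of exponential size.
\end{abstract}

In 2017 Bravyi, Gosset and K\"onig \cite{BGK} found a search problem, the
2D hidden linear function problem (2D HLF), that is solved by constant depth
quantum circuits with bounded fan-in gates ($QNC^0$ circuits) but not by
$NC^0$ circuits. Bene Watts, Kothari, Schaeffer and Tal \cite{WKST} proved
that it is hard even for $AC^0$, and asked whether some $QNC^0$ problem is
hard for $AC^0[p]$, $p$ a prime.

For several years this was known only after strengthening the quantum side.
Quantum advice suffices, by \cite{WKST} for $p=2$ and by Grilo, Kashefi,
Markham and de Oliveira \cite{GKMO} for all $p$. Grier and Schaeffer
\cite{GS} allowed two rounds of interaction and obtained, by rewinding the
classical simulator, hardness for $NC^1$ and $\oplus L$. Grier, Morris and Wu
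\cite{GMW} showed that with Toffoli gates of unbounded fan-in (the class
$QAC^0$) and many copies of the input one can compute all of $TC^0$.
The separation of $QNC^0$ itself from $AC^0[p]$ was obtained very recently
by de Oliveira and Hsieh \cite{OH} and in the preprint \cite{Front}, and we
claim no priority for it.

A further question is whether the output of a $QNC^0$ circuit can reveal, to
a weak classical observer, the value of a hard Boolean {\em function}. Such
a reduction would transfer to the quantum problem the lower bounds for that
function, including those not yet proved. Slote \cite{Slo} studied $QNC^0$
circuits followed by $AC^0$ post-processing and gave evidence that they are
of no help for decision problems. De Oliveira and Hsieh \cite{OH} prove their
lower bound directly for a search problem, and point out that it is unclear
whether simple post-processing can recover a hard function.

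\bigskip

In this paper we show that it can. The function is majority and the
post-processing is a constant depth circuit. This has three consequences.
A single $QNC^0$ search problem is hard for $AC^0[p]$ for all primes at once.
The same problem has quasi-polynomial size $ACC^0$ circuits if and only if
$TC^0$ has. And $QNC^0$ circuits with $AC^0$ post-processing decide a
language that lies in no $AC^0[p]$. As far as we know, none of the three was
known before.

The reduction has a price. Its size is quasi-polynomial, and the quantum
circuit uses rotations by small angles depending on the input length (as the
standard definition of $QNC^0$ permits, cf.\ \cite{GS,WP}) and is not
geometrically local. We therefore add a second result that is free of these
features but concerns only $p=2$: the original problem 2D HLF, which is solved
exactly by Clifford gates on a grid, needs exponential size $AC^0[2]$ circuits.

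Several ingredients are borrowed. Flattening a circuit by post-selected
teleportation goes back to Terhal and DiVincenzo \cite{TD}, and weakly excited
entangled pairs are familiar from quantum repeaters \cite{DLCZ}. Testing the
Hamming weight by a $W$ state on many copies of the input is an idea of
\cite{GMW}. Our point is that this test needs no gates of large fan-in.
The bound for 2D HLF combines the GHZ paradox \cite{Mer}, used already in
\cite{BGK,WKST}, with the dimension argument of Smolensky \cite{Smo}.

Section \ref{s1} fixes the models. The quantum circuit and the search problem
are constructed in Sections \ref{s2} and \ref{s3}, and the main theorem is
proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} treat 2D HLF and
depend only on Section \ref{s1}.

\section{Constant depth circuits}
\label{s1}

A quantum circuit receives its input as a computational basis state, together
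with ancillas in the state $\ket{0}$. It applies layers of unitary gates, the
gates of one layer acting on disjoint sets of at most three qubits, and then
all qubits are measured in the computational basis. A {\bf $QNC^0$ family}
has constant depth and polynomially many qubits. A gate on three qubits is a
product of $O(1)$ CNOT gates and one-qubit gates \cite{Bar}, so this agrees
with the usual definition.

An $AC^0[p]$ circuit has NOT gates and unbounded fan-in AND, OR and $MOD_p$
gates. Its size is the number of its nodes, inputs included, and NOT gates do
not count towards its depth. For $ACC^0$ any fixed modulus is allowed, and for
$TC^0$ majority gates. A randomized circuit is a probability distribution on
circuits. We write $|x|$ for the Hamming weight of $x$, logarithms are binary,
and quasi-polynomial in $n$ means $2^{(\log n)^{O(1)}}$.

We use two classical facts.

\begin{lemma}[Razborov \cite{Raz}, Smolensky \cite{Smo}] \label{rs}
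Let $C$ be an $AC^0[p]$ circuit of size $S$ and depth $d$, let $\mu$ be a
distribution on its inputs and let $\ell \geq 1$ be an integer. There are
polynomials over $\F_p$ of degree at most $((p-1)\ell)^d$, one for each output
of $C$, that simultaneously agree with these outputs except on a set of
$\mu$-measure at most $S2^{-\ell}$.
\end{lemma}

\begin{lemma}[Ajtai \cite{Ajt}, Ajtai and Ben-Or \cite{AB}] \label{apx}
There are polynomial size $AC^0$ circuits that accept all $y\in\bits^t$ with
$|y| \geq 3t/5$ and reject all with $|y| \le 2t/5$.
\end{lemma}

\section{From a binary tree to an amplitude}
\label{s2}

A $W$ state on $M$ qubits can be prepared by a binary tree of gates. If we
flatten the tree by ordinary post-selected teleportation, each wire costs a
constant factor and the probability of success is $2^{-\Theta(M)}$. But almost
all wires of the tree carry $\ket{0}$. We shall use weakly entangled pairs,
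which pass $\ket{0}$ almost for free, and pay only along the path of the single
excitation.

\begin{lemma} \label{amp}
Let $h \geq 1$ and $M = 2^h$. There is a quantum circuit $Q_h$ of depth $2$,
with $M$ input qubits and $4M-4$ ancillas, and a number $c_h \geq 1/300$ such
that for every input $u \in \bits^M$
\begin{equation} \label{eamp}
{\rm Prob}[\mbox{ all ancillas are measured as } 0\ ]\ =\
c_h\, 2^{-2h^2} \Big(\sum_{i \le M} (-1)^{u_i}\Big)^2 .
\end{equation}
\end{lemma}

\prf
Take the complete binary tree with leaves $1,\dots,M$ and the root at the top.
It has $2M-2$ edges and $M-2$ inner vertices, not counting the root. Put one
ancilla at each end of each edge, and let $\epsilon := M^{-1/2}$.

The first layer prepares the two ancillas of every edge in the state
proportional to
$$
\phi\ :=\ \ket{00} + \epsilon \ket{11} .
$$
Each vertex $v$ now holds one ancilla for each edge incident with it. Define a
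real vector $\psi_v$ on these ancillas by
$$
\psi_v\ :=\
\begin{cases}
\ket{10} + \ket{01} & \mbox{if $v$ is the root,}\\
\ket{000} + \epsilon\ket{110} + \epsilon\ket{101} & \mbox{if $v$ is an inner vertex,}\\
\ket{0} + \epsilon (-1)^{u_i}\ket{1} & \mbox{if $v$ is the leaf $i$.}
\end{cases}
$$
At an inner vertex the first position belongs to the upper edge. The second
layer applies at each $v$ a unitary sending $\psi_v/\|\psi_v\|$ to
$\ket{0\dots0}$. At the leaf $i$ this is a two-qubit gate controlled by the
input qubit $u_i$.

The probability in (\ref{eamp}) is therefore $c_h \alpha^2$, where
$$
\alpha\ :=\ \Big\langle \bigotimes_v \psi_v\ \Big|\ \bigotimes_{\rm edges}\phi \Big\rangle
$$
and $1/c_h$ is the product of the squared norms of all these vectors:
$$
1/c_h\ =\ 2\,(1+\epsilon^2)^{(2M-2)+M}(1+2\epsilon^2)^{M-2}\ \le\ 2e^5\ <\ 300 .
$$

Expand $\alpha$ as a sum over the sets $E$ of edges on which the term
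$\epsilon\ket{11}$ is chosen. A set $E$ contributes only if
\begin{itemize}
\item exactly one edge at the root is in $E$, and
\item at each inner vertex either no edge is in $E$, or the upper edge and
exactly one lower edge are.
\end{itemize}
Under these conditions every edge of $E$ is joined to the root within $E$, and
from the root $E$ continues downwards in a unique way until it reaches a leaf.
So the contributing sets are exactly the $M$ paths from the root to a leaf.

The path to the leaf $i$ collects $\epsilon^h$ from its edges,
$\epsilon^{h-1}$ from its inner vertices and $\epsilon(-1)^{u_i}$ from the
leaf. All other factors are $1$. Hence
$$
\alpha\ =\ \epsilon^{2h}\sum_i (-1)^{u_i}\ =\ 2^{-h^2}\sum_i(-1)^{u_i} .
$$
\qed

\section{From the amplitude to a search problem}
\label{s3}

Keep $M = 2^h$ and put
$$
m := M/2, \qquad R := 2^{4h^2}, \qquad n := M^3R = 2^{4h^2+3h} .
$$
Thus $n$ is quasi-polynomial in $m$, and $m = 2^{(1/2-o(1))\sqrt{\log n}}$.
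Call $u \in \bits^M$ {\bf balanced} if $|u| = m$. A {\bf table} is a Boolean
$R\times M$ matrix. It is {\bf the table of $u$} if all its rows equal $u$.

The search problem $\bal_h$ has $n$ input bits and is defined as follows.
\begin{itemize}
\item The input is a list of $M^2$ tables.
\item The output is a list of $M^2$ Boolean $R \times (4M-4)$ matrices, one for
each table.
\item The output is correct if, whenever an input table is the table of some
$u$, the corresponding matrix has a zero row if and only if $u$ is not balanced.
\end{itemize}

\begin{lemma} \label{upper}
For all large $h$ a quantum circuit of depth $2$ on at most $5n$ qubits solves
$\bal_h$ on every input with probability at least $1 - \exp(-n^{1/3})$.
\end{lemma}

\prf
Apply a separate copy of $Q_h$ to each row of each table, and output its
measured ancillas as the corresponding row.

Consider the table of $u$. If $u$ is balanced then by (\ref{eamp}) a zero row
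never occurs. Otherwise $\sum_i(-1)^{u_i}$ is a non-zero even integer, and the
$R$ rows are zero independently, each with probability at least
$2^{-2h^2}/75$. The total probability of an error is thus at most
$M^2\exp(-2^{2h^2}/75)$, while $n^{1/3} = 2^{4h^2/3+h}$.
\qed

For $x \in \bits^m$ and $0 \le w \le m$ let $u(x,w)$ be the string $x$ followed
by $m-w$ ones and $w$ zeros. For ${\bf x} = (x_1,\dots,x_m)\in(\bits^m)^m$ let
$I({\bf x})$ be the instance of $\bal_h$ that consists of the $m(m+1)$ tables of
the strings $u(x_j,w)$, padded by zero tables. Every bit of $I({\bf x})$ is a
constant or a bit of ${\bf x}$.

\begin{lemma} \label{red}
Any circuit $C$ with the input and output format of $\bal_h$ can be extended by
at most $n$ AND and OR gates, in two layers, to a circuit with outputs $e_{j,w}$,
$1 \le j \le m$ and $0 \le w \le m$, such that the following holds. If $C$ is
correct on $I({\bf x})$ then, on this input,
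$$
e_{j,w} = 1 \quad \mbox{ iff } \quad |x_j| = w .
$$
\end{lemma}

\prf
In the matrix that $C$ outputs for the table of $u(x_j,w)$ take the OR of each
row, and let $e_{j,w}$ be the AND of the results. This takes at most
$M^2(R+1)\le n$ gates. The bit $e_{j,w}$ says that the matrix has no zero row,
and $u(x_j,w)$ is balanced iff $|x_j| = w$.
\qed

\section{The hardness of the search problem}
\label{s4}

To bound the probability of success we need Smolensky's argument for several
instances at once.

\begin{lemma} \label{smol}
Let $m \geq 64$, let $\F$ be a field and let $\zeta \in \F\setminus\{0,1\}$. Let
$P_1,\dots,P_m$ be polynomials over $\F$ in the bits of ${\bf x}$, of degree at
most $D \le \sqrt m/4$. Then the set $Z$ of those ${\bf x}\in(\bits^m)^m$ for
which $P_j({\bf x}) = \zeta^{|x_j|}$ for all $j$ has density at most $(3/4)^m$.
\end{lemma}

\prf
Put $y_{ji} := \zeta^{x_{ji}}$. Both $y_{ji}$ and $y_{ji}^{-1}$ are non-constant
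affine functions of the bit $x_{ji}$. So the multilinear monomials in the
$y_{ji}$ span all functions of ${\bf x}$, and the degree of a function is the
same in both sets of variables.

On $Z$ we have, for any $j$ and any $J \subseteq \{1,\dots,m\}$,
$$
\prod_{i \in J} y_{ji}\ =\ P_j \cdot \prod_{i \notin J} y_{ji}^{-1} .
$$
If $|J| > (m+D)/2$ the right side has smaller degree than the left side. By
induction on the total degree, the functions on $Z$ are therefore spanned by the
monomials containing, for every $j$, at most $(m+D)/2$ of the variables $y_{ji}$.

As $\binom{m}{i} \le 2^m/\sqrt m$ for all $i$, the fraction of subsets of
$\{1,\dots,m\}$ of size at most $(m+D)/2$ is at most
$1/2 + (D/2+1)/\sqrt m \le 3/4$. The functions on $Z$ form a space of dimension
$|Z|$, and the bound follows.
\qed

\begin{theorem} \label{main}
The problem $\bal_h$ is solved by a $QNC^0$ family with error at most
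$\exp(-n^{1/3})$ for large $h$, and it has the following two properties.
\begin{enumerate}
\item Let $\cal G$ be any set of gates containing NOT and unbounded fan-in AND
and OR. Then the following are equivalent:
\begin{enumerate}
\item $\bal_h$ is solved on every input with probability at least $2/3$ by
randomized circuits over $\cal G$ of constant depth and quasi-polynomial size;
\item every function in $TC^0$ has circuits over $\cal G$ of constant depth and
quasi-polynomial size.
\end{enumerate}
\item Let $h \geq 7$ and let ${\bf x}$ be uniformly random. For every prime $p$,
a randomized $AC^0[p]$ circuit of depth $d$ and size $S$ solves $\bal_h$ on
$I({\bf x})$ with probability at most
$$
6S \cdot 2^{-m^{1/(2d+4)}/(2p)} .
$$
In particular, for fixed $p$ and $d$, solving $\bal_h$ with constant probability
requires size $\exp(2^{\Omega(\sqrt{\log n})})$.
\end{enumerate}
\end{theorem}

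\prf
The upper bound is Lemma \ref{upper}.

For item 1 assume (a). Given $x \in \bits^m$, run the circuit on
$I(x,\dots,x)$ and take the OR of the bits $e_{1,w}$, $w > m/2$, of Lemma
\ref{red}. This is the majority of $x$ with probability at least $2/3$. Feed
$O(m)$ independent runs into the circuit of Lemma \ref{apx}. By the Chernoff
bound the error drops below $2^{-m}$, so some choice of the randomness works for
all $x$. The resulting circuit has constant depth, and its size is
quasi-polynomial in $n$ and hence in $m$. Other input lengths are handled by
padding. Substituting these circuits for majority gates gives (b).

Conversely, $\bal_h$ is solved in $TC^0$: fill each output matrix with ones if
the first row of its table is balanced, and with zeros otherwise. So (b)
implies (a).

For item 2 we may assume, by averaging, that the circuit is deterministic. Put
$\ell := \lfloor m^{1/(2d+4)}/(2p)\rfloor$. If $\ell = 0$ there is nothing to
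prove. The circuit of Lemma \ref{red} has depth at most $d+2$ and size at most
$S+n\le 2S$. Lemma \ref{rs} gives polynomials $\hat e_{j,w}$ in ${\bf x}$ of
degree at most
$$
((p-1)\ell)^{d+2}\ \le\ \sqrt m/4
$$
that agree with all $e_{j,w}$ except with probability $2S2^{-\ell}$. Take
$\zeta \in \F_{p^2}\setminus\{0,1\}$ and put $P_j := \sum_w \zeta^w \hat e_{j,w}$.
Whenever the circuit is correct and the polynomials agree with it,
$P_j({\bf x}) = \zeta^{|x_j|}$ for all $j$. By Lemma \ref{smol} the probability
of success is at most
$$
(3/4)^m + 2S2^{-\ell}\ \le\ 3S2^{-\ell} ,
$$
which is at most the stated bound.
\qed

Adding $MOD_q$ gates for any fixed $q$ to $\cal G$ in item 1 gives the statement
about $ACC^0$ from the introduction. The lower bounds also apply to every
classical circuit that samples the output of our quantum circuit within
statistical distance $1/4$, since for large $h$ such a circuit solves $\bal_h$
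with probability at least $2/3$.

\begin{corollary} \label{dec}
There is a language that is decided, with one-sided error tending to $0$, by a
$QNC^0$ family followed by polynomial size $AC^0$ circuits of depth $3$, and
that has quasi-polynomial size $AC^0[p]$ circuits for no prime $p$.
\end{corollary}

\prf
Take the set of all tables of unbalanced strings, for all $h$. Apply $Q_h$ to
each row. The input qubits are not changed, so the post-processing can check
that all rows are equal and that the ancillas of some copy of $Q_h$ are all
zero. By the proof of Lemma \ref{upper} this never accepts a table outside the
language, and accepts one inside it with probability $1-o(1)$.

Given a circuit for the language, we solve $\bal_h$ by filling each output
matrix with the negation of its answer on the corresponding table. So item 2
of Theorem \ref{main} applies.
\qed

\section{From the hidden linear function problem to an identity}
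\label{s5}

An instance of {\bf 2D HLF} \cite{BGK} consists of a set $A$ of edges of the
$N\times N$ grid, whose vertex set we denote $V$, and of a vector
$b \in \bits^V$. For $u \in \bits^V$ put
$$
q(u)\ :=\ 2\sum_{\{v,v'\}\in A}u_vu_{v'} + \sum_{v\in V} b_vu_v ,
$$
and let $K$ be the set of those $u$ for which
$$
b_vu_v + \sum_{v':\,\{v,v'\}\in A}u_{v'}\ \equiv\ 0 \pmod 2
\qquad\mbox{for all } v \in V .
$$
A solution is any $z \in \bits^V$ such that $q(u) \equiv 2\, z\cdot u \pmod 4$
for all $u \in K$.

From now on $m := \lfloor (N-1)/4 \rfloor$. A {\bf claw} is a tree with a
centre $c$ and three legs. Leg $j$ is a path $(j,1),\dots,(j,4m)$, and $(j,1)$
is adjacent to $c$. A claw fits into three consecutive rows of the grid, with
$c$ first in the middle row and one leg in each row. Let $A$ be the set of edges
of $m$ disjoint claws, and put $b_v := 0$ for all $v$ not lying on a leg.

We label each claw by a triple $x = (x_1,x_2,x_3) \in (\Z_3^m)^3$. The values of
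$b$ along leg $j$ are obtained from $x_j$ by the substitution
$$
0 \mapsto 0000, \qquad 1 \mapsto 1111, \qquad 2 \mapsto 1100 .
$$
Let $\sigma_j \in \Z_3$ be the sum of the entries of $x_j$, and let
$\zeta \in \F_4$ be a primitive cube root of unity.

\begin{lemma} \label{ident}
For each of the claws there is an identity over $\F_4$
\begin{equation} \label{eid}
1\ =\ \sum_s \zeta^{\,c_s \sigma_{j_s}} \cdot f_s(x) \cdot y_s
\end{equation}
that holds for all labellings and all solutions $z$ of the resulting instance.
Here $x$ is the label of the claw, $j_s \in \{1,2,3\}$, $c_s \in \{1,2\}$, the
function $f_s$ does not depend on $x_{j_s}$, and $y_s$ is either $1$ or a fixed
coordinate of $z$.
\end{lemma}

\prf
Fix a leg $j$ and write $b_i$ for $b_{(j,i)}$. Define bits
$w_{4m+1} := 0$, $w_{4m} := 1$ and
$$
w_{i-1}\ :=\ b_iw_i + w_{i+1} \bmod 2, \qquad i = 4m,\dots,1 .
$$
They depend only on $x_j$. The column $(w_{i-1},w_i)$ is obtained from
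$(w_i,w_{i+1})$ by the matrix
$T_{b_i} := \left(\begin{smallmatrix} b_i & 1\\ 1 & 0\end{smallmatrix}\right)$.
Over $\F_2$ both $T_0^2$ and $T_1^3$ are the identity, so the four matrices
coming from an entry $a$ of $x_j$ multiply to $T_1^a$. Hence $(w_0,w_1)$ is the
image of $(1,0)$ under $T_1^{\sigma_j}$. In particular,
$$
(w_0,w_1) = (1,\sigma_j) \qquad \mbox{if } \sigma_j \in \{0,1\} .
$$
Consider the integer $q_j := \sum_{i=1}^{4m}(2w_{i-1}w_i + b_iw_i)$. Modulo $2$,
$$
q_j\ \equiv\ \sum_{i=1}^{4m} w_i(w_{i-1}+w_{i+1})\ \equiv\ w_0w_1 .
$$
Define
$$
a_j\ :=\ \lfloor q_j/2\rfloor + \sum_{i=1}^{4m} w_i z_{(j,i)} \ \in\ \F_2 ,
$$
adding also $z_c$ if $j=1$. Thus $a_j$ is an affine function of $z$ whose
coefficients depend only on $x_j$.

Let $P := \{000, 011, 101, 110\} \subseteq \Z_3^3$ and
$P' := P \setminus\{000\}$, and write $\sigma = (\sigma_1,\sigma_2,\sigma_3)$.

\medskip
\noindent{\bf Claim:} {\em If $z$ is a solution then, in $\F_2$,}
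\begin{equation} \label{ghz}
1_P(\sigma)\cdot(a_1+a_2+a_3)\ =\ 1_{P'}(\sigma) .
\end{equation}

This is trivial for $\sigma \notin P$. For $\sigma \in P$ let $u$ be $1$ at the
centre, equal to $w_1,\dots,w_{4m}$ on each leg, and $0$ outside the claw. Then
$u \in K$: on the legs by the recurrence and $w_0 = 1$, and at the centre because
$\sigma$ has an even number of ones. Since $q_j \equiv \sigma_j \pmod 2$,
$$
q(u)\ =\ q_1+q_2+q_3\ =\ 2\sum_j\lfloor q_j/2\rfloor + 2\cdot 1_{P'}(\sigma) .
$$
Comparing this with $2\,z\cdot u$ modulo $4$ proves the claim.

\medskip

Now expand $1_P$ and $1_{P'}$ in the characters
$\zeta^{k_1\sigma_1+k_2\sigma_2+k_3\sigma_3}$. As $3 = 1$ in $\F_4$, summing a
function over some of the variables $\sigma_j$ retains exactly the part of its
expansion that does not involve them.

The sum of $1_{P'}$ over all three variables is $3 = 1$. So the right side of
(\ref{ghz}) is $1$ plus terms of the required form.

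For any fixed value of $\sigma_1$ the set $P$ has $0$ or $2$ elements with this
first coordinate, so the sum of $1_P$ over $\sigma_2,\sigma_3$ vanishes.
Therefore every character in the expansion of $1_P$ has $k_2 \neq 0$ or
$k_3\neq 0$. As the coefficients of $a_1$ depend only on $x_1$, the product
$1_P(\sigma)a_1$ is a sum of terms of the required form with $j_s \in \{2,3\}$.
The products with $a_2$ and $a_3$ are treated symmetrically.
\qed

\section{A lower bound for the hidden linear function problem}
\label{s6}

Let ${\bf x} \in \Z_3^{3m^2}$ be the list of the labels of all $m$ claws.

\begin{lemma} \label{dim}
There is a constant $0<\gamma\le 1$ such that the following holds for all large
$m$. If every coordinate of $z$ is given by a polynomial over $\F_2$ in $b$ of
degree at most $D \le \gamma\sqrt m$, then the set $Z$ of those ${\bf x}$ for
which $z$ is a solution has density at most $(63/64)^m$.
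\end{lemma}

\prf
The characters $\chi_a({\bf x}) := \zeta^{a\cdot{\bf x}}$, $a \in \Z_3^{3m^2}$,
span all functions from $Z$ to $\F_4$. Each bit of $b$ depends on at most one
entry of ${\bf x}$. So each coordinate of $z$ is a linear combination of
characters whose index has at most $D$ non-zero entries.

For $g \in \Z_3^m$ let $N_k(g)$ be the number of entries of $g$ equal to $k$, and
put
$$
\lead(g)\ :=\ N_0(g) - \max(N_1(g),N_2(g)) .
$$
Changing one entry changes the lead by at most $2$. If $g'$ arises from $g$ by
adding the same $k \neq 0$ to all entries, then
\begin{equation} \label{flip}
\lead(g')\ \le\ N_{-k}(g) - N_0(g)\ \le\ -\lead(g) .
\end{equation}
An index $a$ consists of one string from $\Z_3^m$ for each leg. Let $\Psi_t(a)$
be the least lead of the three strings belonging to the $t$-th claw, and put
$\Psi(a) := \sum_t \Psi_t(a)$.

\medskip
\noindent{\bf Claim:} {\em If $\Psi_t(a) > D$ for some $t$ then, on $Z$, the
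character $\chi_a$ is a linear combination of characters $\chi_{a'}$ with
$\Psi(a') < \Psi(a)$.}

\medskip

Multiply the identity (\ref{eid}) for the $t$-th claw by $\chi_a$, and expand
$f_s$ and $y_s$ in characters. Each resulting index $a'$ arises from $a$ in two
steps.

In the first step $c_s$ is added to all entries on the leg $j_s$ of the $t$-th
claw, and the other two legs of this claw are changed arbitrarily. By
(\ref{flip}) the new value of $\Psi_t$ is at most $-\Psi_t(a)$. The other claws
are untouched, so $\Psi$ drops by more than $2D$. In the second step at most $D$
entries are changed, and $\Psi$ grows by at most $2D$. This proves the claim.

\medskip

By induction on $\Psi$, the functions on $Z$ are spanned by those $\chi_a$ for
which $\Psi_t(a) \le D$ for all $t$. Hence the density of $Z$ is at most
$(1-\theta^3)^m$, where $\theta$ is the probability that $\lead(g) > D$ for a
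uniformly random $g\in\Z_3^m$.

The three events that one of the counts $N_k(g)$ exceeds both others by more than
$D$ have probability $\theta$ each. If none of them occurs then two of the counts
differ by at most $D$. The difference of two counts is a sum of $m$ independent
variables uniform on $\{-1,0,1\}$, so it takes any given value with probability
$O(1/\sqrt m)$. Thus $3\theta \geq 1 - O((D+1)/\sqrt m)$, and $\theta \geq 1/4$
for small $\gamma$ and large $m$.
\qed

\begin{theorem} \label{hlf}
There is a constant $\delta > 0$ such that for all large $N$ and all $d\geq 1$ a
randomized $AC^0[2]$ circuit of depth $d$ and size $S$ solves 2D HLF on the
$N\times N$ grid, for the instance given by a uniformly random ${\bf x}$, with
probability at most
$$
4S \cdot 2^{-\delta N^{1/(2d)}} .
$$
\end{theorem}

\prf
We may assume that the circuit is deterministic. Put
$\ell := \lfloor(\gamma\sqrt m)^{1/d}\rfloor$; for large $m$ we have
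$1 \le \ell \le \sqrt m$. By Lemma \ref{rs} the circuit agrees with polynomials
of degree at most $\ell^d \le \gamma\sqrt m$ except with probability
$S2^{-\ell}$. By Lemma \ref{dim} it succeeds with probability at most
$(63/64)^m + S2^{-\ell} \le 2S2^{-\ell}$. As $m \geq N/5$, we have
$\ell \geq (\gamma/3)N^{1/(2d)} - 1$, and we can take $\delta := \gamma/3$.
\qed

\bigskip

We end with a few remarks on what the two theorems leave open.

The size bound in item 2 of Theorem \ref{main} is not exponential, and for
$\bal_h$ it cannot be. The problem has $AC^0$ circuits of size $n2^{O(M)}$, which
is $\exp(2^{O(\sqrt{\log n})})$. A reduction of polynomial size would give an
exponential bound for all primes at once. For that one would have to replace the
factor $2^{-2h^2}$ in (\ref{eamp}) by $2^{-O(h)}$, or to find a different test.

The gates of $Q_h$ need not be exact. The circuit of Lemma \ref{upper} has $O(n)$
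gates, so approximating each within $n^{-2}$ in the operator norm adds only
$O(1/n)$ to the error. But the angles do tend to $0$, and we do not know whether
Corollary \ref{dec} holds for a fixed finite set of gates.

Corollary \ref{dec} does not refute the conjecture of Slote \cite{Slo} that
$QNC^0$ circuits with $AC^0$ post-processing cannot approximate the parity of
their whole input. Our circuit does reveal the parity of $m$ bits, but it reads
$2^{\Theta(\log^2 m)}$ copies of each of them.

Finally, the proof of Theorem \ref{hlf} uses that the long sums $a_j$ have
degree one in $z$, and this is so only in characteristic $2$. Whether 2D HLF is
hard for $AC^0[p]$ for odd $p$ is not settled here.

\end{document}
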